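\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Ud}{\dot{\mathbf{U}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pair}[1]{\langle #1\rangle}
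\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\NH}{NH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\str}{str}

\title{The quantum Frobenius functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We categorify Lusztig's quantum Frobenius map on half of the quantum group, for every symmetrizable Cartan datum and at every root of unity, by a single monoidal functor: the one which inverts the dots of the KLR algebra. Qi categorified this map for $\mathfrak{sl}_2$ at a prime root of unity, and asked for a lift by a categorical quotient which would extend to higher rank. Our functor is the Verdier quotient by the thick ideal generated by the one-strand simple modules. We compute the Grothendieck ring of this quotient over $\Z[v^{\pm1}]$; in each nonzero weight, its complexification is the direct sum of the targets of all the quantum Frobenius maps. We also categorify the simple modules pulled back along Frobenius and, in finite type, the Frobenius map of the whole modified quantum group.
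\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To a symmetrizable Kac-Moody algebra $\fg$, Khovanov-Lauda \cite{KL1,KL2} and Rouquier \cite{R08} attached graded algebras $R_\alpha$, now known as KLR algebras. Their finitely generated graded projective modules form a monoidal category $\cP$ under induction, and
\[K_0(\cP)\cong\ff .\]
Here $\ff$ is Lusztig's integral form of half of the quantum group, generated over $\cA=\Z[v^{\pm1}]$ by the divided powers $\theta_i^{(n)}$.

When $v$ is specialized to a root of unity $\zeta$, this algebra acquires a new quotient. For certain integers $\ell_i$ depending on $\zeta$, Lusztig \cite{Lu89,Lu} constructed the \emph{quantum Frobenius map}
\begin{equation}\label{eq:Fr}
\Fr_\zeta\colon \ff_\zeta\longrightarrow\ff^*_\zeta,\qquad
\theta_i^{(n)}\longmapsto\begin{cases}\vartheta_i^{(n/\ell_i)}&\text{if }\ell_i\mid n,\\ 0&\text{otherwise.}\end{cases}
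\end{equation}
Up to signs, its target is half of the enveloping algebra of a second Kac-Moody algebra $\fg^*$. The construction in \cite[Chapter 35]{Lu} places some restrictions on $\fg$ and $\zeta$, several of which have since been removed; see \cite[\S3]{McG2}. McGerty \cite{McG1} later obtained $\Fr_\zeta$ from Hall algebras, at the level of functions. For suitable $\zeta$ the algebra $\fg^*$ is the Langlands dual of $\fg$, and in \cite{McG2} he used this case to explain the duality for representations found by Frenkel-Hernandez \cite{FH}.

The work closest to ours is that of Qi \cite{Qi}. Using the $p$-DG categorifications of \cite{KQ,EQ}, he categorified $\Fr_\zeta$ for $\mathfrak{sl}_2$ at a $p$-th root of unity, over a field of characteristic $p$. His functor restricts to the subcategory generated by the $p$-th divided powers, whose inclusion lifts the section of $\Fr_\zeta$. At the end of \cite[\S1]{Qi} he proposes that $\Fr_\zeta$ itself ought to be lifted by a categorical \emph{quotient}, by the ideal generated by the small quantum group, and he hopes that such a construction would extend to higher rank. In this paper we construct such a quotient. It needs no differential, and it works in every symmetrizable type, at every root of unity, and over every field.

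The quotient is obtained by inverting the dots. In type $A$ the resulting algebra appears in work of Hase-Liu and Zhou \cite{HZ}, who call it the Laurent KLR algebra and equip it with a Witt algebra action; we keep their name. To show that the quotient is not too small, we use the theorem of Kang-Kashiwara \cite{KK} for cyclotomic quotients deformed so that the dots have nonzero eigenvalues. Deformations of this kind were used for other purposes by Webster \cite{We} and Evseev-Mathas \cite{EM}.

\subsection{Main results}
Fix a symmetrizable Cartan matrix $(a_{ij})_{i,j\in I}$ with symmetrizers $d_i$, a field $\kk$, and any homogeneous KLR parameters $Q_{ij}$. Let $v_i=v^{d_i}$. The product $z$ of all the dots is central in $R_\alpha$, and we put
\[R_\alpha^\times=R_\alpha[z^{-1}].\]
The graded modules $P^\times=P[z^{-1}]$, for $P\in\cP$, form a monoidal category $\cP^\times$. For an $\cA$-module $N$ we write $N_\zeta=N\otimes_\cA\CC$, where $v\mapsto\zeta$.

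\begin{maintheorem}[\ref{prop:verdier}, \ref{thm:frobenius}]\label{thm:A}
For every root of unity $\zeta\in\CC$ there is an algebra isomorphism
\[K_0(\cP^\times)_\zeta\cong\ff^*_\zeta,\]
under which the monoidal functor $\cP\to\cP^\times$ induces $\Fr_\zeta$.

Moreover $K^b(\cP^\times)$ is the Verdier quotient of $K^b(\cP)$ by the thick two-sided ideal generated by the one-strand simple modules $L_i$.
\end{maintheorem}

The class of $L_i$ is $(1-v_i^2)\theta_i$. At $v=\zeta$ the nonzero ones among these classes are, up to scalars, the generators of half of the small quantum group, as in Qi's proposal. Our proof does not presuppose that $\Fr_\zeta$ exists, so the restrictions of \cite[35.1.2]{Lu} play no role.

Note that the functor does not depend on $\zeta$. The roots of unity appear by themselves, as the eigenvalues of the grading shift, and we can say exactly how they fit together.

\begin{maintheorem}[\ref{thm:K0}, \ref{prop:karoubi}]\label{thm:B}
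We have
\[K_0(\cP^\times)\cong\ff\Big/\Big\langle (v_i^{2n}-1)\,\theta_i^{(n)}:i\in I,\ n\ge1\Big\rangle .\]
As an $\cA$-module this is $\bigoplus_{b\in B(\infty)}\cA/(v^{2g(b)}-1)$, where $g(b)$ is a weighted greatest common divisor of the string parameters of $b$. For each weight $\alpha\neq0$, the Frobenius maps together give an isomorphism
\[K_0(\cP^\times_\alpha)\otimes_\Z\CC\cong\bigoplus_{\zeta}(\ff^*_\zeta)_\alpha .\]
In finite type, $K_0(\cP_\alpha^\times)$ is also the Grothendieck group of all finitely generated graded projective $R_\alpha^\times$-modules.
\end{maintheorem}

Thus two graded projective KLR modules become stably isomorphic after inverting the dots if and only if no quantum Frobenius map tells their classes apart.

Finally, the construction extends to modules and to the Kac-Moody $2$-category $\cU$.

\begin{maintheorem}[\ref{thm:modules}, \ref{thm:2cat}]\label{thm:C}
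Let $\Lambda$ be a dominant weight with $\ell_i\mid\pair{h_i,\Lambda}$ for all $i$. Inverting the parameter of a suitable deformed cyclotomic KLR algebra categorifies the surjection from the Weyl module $V(\Lambda)_\zeta$ onto its simple quotient, which is the irreducible $\fg^*$-module of highest weight $\Lambda$.

If $\fg$ is of finite type and the $d_i$ are invertible in $\kk$, then inverting the dots of $\cU$ categorifies the Frobenius map $\Ud_\zeta\to\Ud^*_\zeta$ of the modified quantum group, for every root of unity $\zeta$.
\end{maintheorem}

\begin{remark}
Let us be clear about what is not claimed. Qi formulates his proposal in the $p$-DG setting, where the root of unity is built into the source category, and he also expects the $p$-DG quotient to be equivalent to the categorification with zero differential. Our source is the ordinary KLR category, and we identify our quotient with the target of Frobenius on Grothendieck rings only. Also, outside finite type we prove only that the Grothendieck ring of the localized $2$-category is, at $\zeta$, a quotient of $\Ud_\zeta^*$ which still acts on all irreducible integrable highest weight modules.
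\end{remark}

\subsection{The motivating example for $\NH_1$}
The KLR algebra on one strand is $\kk[x]$, with $\deg x=2$, and its free module has class $\theta$. Over $\kk[x^{\pm1}]$, multiplication by $x$ identifies the free module with its shift by $2$. Hence
\[(v^2-1)\,\theta=0 .\]
At $v=\pm1$ this says nothing, and at any other root of unity it says $\theta=0$. This is exactly what the quantum Frobenius map does to $\theta$. The divided power $\theta^{(n)}$ behaves differently because only \emph{symmetric} polynomials act on it, and the first of these to become invertible is $x_1\cdots x_n$, of degree $2n$.

\subsection{Outline}
The paper has two parts. Part \ref{part:I} treats one color, where everything can be done by hand. Part \ref{part:II} treats the general case and does not depend on Part \ref{part:I}.

\subsection{Future directions}
Does Theorem \ref{thm:2cat} give an isomorphism in all types? The deformed tensor products of highest and lowest weight modules in \cite{We} look like the right tool. Does the idempotent completion of $\cP^\times$ have a larger Grothendieck group outside finite type? What is the analogue for quiver Hecke superalgebras, or for singular Soergel bimodules?

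\part{The $A_1$ case: nil-Hecke}\label{part:I}

\section{The Laurent nil-Hecke algebra}
In this Part there is a single color, with $d_i=1$. The nil-Hecke algebra $\NH_n$ is a matrix algebra over the ring $\Sym_n=\kk[\mathsf e_1,\dots,\mathsf e_n]$ of symmetric polynomials, where $\deg \mathsf e_k=2k$ \cite{KL1}. The product of the dots is $\mathsf e_n$. Hence $\cP^\times_n$ is equivalent to the category of graded free modules of finite rank over
\[\Sym_n^\times=\kk[\mathsf e_1,\dots,\mathsf e_{n-1},\mathsf e_n^{\pm1}],\]
and $\theta^{(n)}$ is the class of a module of rank one.

\begin{proposition}\label{prop:onecolor}
For $n\ge1$ we have $K_0(\cP_n^\times)\cong\cA/(v^{2n}-1)$, generated by $\theta^{(n)}$.
\end{proposition}
\begin{proof}
The class $\theta^{(n)}$ generates, and multiplication by $\mathsf e_n$ shows that $v^{2n}-1$ kills it. Conversely, setting $\mathsf e_1=\dots=\mathsf e_{n-1}=0$ and $\mathsf e_n=1$ turns a graded free module into a finite-dimensional $\Z/2n$-graded vector space. Its graded dimension gives the inverse map.
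\end{proof}

Now let $\zeta^2$ have order $\ell$, and put $\eta=\zeta^{\ell^2}=\pm1$. By the proposition, $K_0(\cP^\times)_\zeta$ has a basis consisting of the $\theta^{(n)}$ with $\ell\mid n$. The $q$-Lucas theorem gives
\[\theta^{(\ell a)}\theta^{(\ell b)}=\qbin{\ell a+\ell b}{\ell a}_\zeta\theta^{(\ell a+\ell b)}=\qbin{a+b}{a}_\eta\theta^{(\ell a+\ell b)} .\]
So $K_0(\cP^\times)_\zeta$ is the divided power algebra at $v=\eta$, which is $\ff^*_\zeta$. This is the first statement of Theorem \ref{thm:A} for $\mathfrak{sl}_2$.

\begin{remark}
Over $\CC$ the spectrum of $\Sym_n^\times$ is the space of effective divisors of degree $n$ on $\CC^\times$, and the grading comes from rescaling $\CC^\times$. Multiplication by $\zeta^2$ fixes some divisor precisely when $\ell\mid n$. So the vanishing of the other divided powers is what the concentration theorem in equivariant $K$-theory \cite{Th} predicts. We will not use this.
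\end{remark}

\part{The general case: KLR}\label{part:II}
In one color, graded ranks were enough to detect the Grothendieck group. With more colors they are not: in type $A_2$, the modules with classes $\theta_1\theta_2$ and $\theta_2\theta_1$ have the same ranks at $v=1$. Our replacement will be the deformed cyclotomic quotients.

\section{A recollection of quantum groups and KLR}

\subsection{The quantum group}
Let $I$ be finite, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. Fix a weight lattice $X$ containing linearly independent simple roots $\alpha_i$ and fundamental weights, with coroots $h_i\in\Hom(X,\Z)$ satisfying $\pair{h_i,\alpha_j}=a_{ij}$. We write $[n]_u$ and $\qbin{n}{r}_u$ for the balanced quantum integers and binomial coefficients evaluated at $u$.

The weight space $\ff_\alpha$ is free over $\cA$ of rank $\dim U(\fn)_\alpha$, where $\fn\subset\fg$ is the positive part \cite[14.4, 33.1.3]{Lu}. This is also the size of the corresponding subset $B(\infty)_\alpha$ of the crystal. We will need the higher Serre relations \cite[7.1.5]{Lu}: for $i\neq j$ and $m>-na_{ij}$,
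\begin{equation}\label{eq:higherserre}
\sum_{r+s=m}(-1)^r v_i^{\,r(1-m-na_{ij})}\,\theta_i^{(r)}\theta_j^{(n)}\theta_i^{(s)}=0 .
\end{equation}

Let $\Ud$ be the integral modified quantum group. In it, the $E_i^{(n)}$ and the $F_i^{(n)}$ each satisfy the relations of $\ff$, the elements $E_i^{(m)}$ and $F_j^{(n)}$ commute for $i\ne j$, and \cite[23.1.3]{Lu}
\begin{equation}\label{eq:EF}
E_i^{(n)}F_i^{(n)}1_\mu=\sum_{r=0}^n\qbin{\pair{h_i,\mu}}{r}_{v_i}F_i^{(n-r)}E_i^{(n-r)}1_\mu .
\end{equation}
For dominant $\Lambda$, let $V(\Lambda)=\Ud\, v_\Lambda$ be the integral form of the irreducible module. Its specialization $V(\Lambda)_\zeta$ is the Weyl module.

\subsection{The KLR algebra}
We follow the conventions of \cite[Definition 3.1]{KK}. For $i\neq j$, the polynomial $Q_{ij}(u,u')=Q_{ji}(u',u)\in\kk[u,u']$ is homogeneous of degree $-2d_ia_{ij}$ when $\deg u=2d_i$ and $\deg u'=2d_j$, and
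\begin{equation}\label{eq:Q}
Q_{ij}(u,0)\in\kk^\times\cdot u^{-a_{ij}} .
\end{equation}
We set $Q_{ii}=0$. For $\alpha$ of height $n$, the algebra $R_\alpha$ is generated by orthogonal idempotents $e(\nu)$ summing to $1$, one for each color sequence $\nu$ of weight $\alpha$, by dots $x_1,\dots,x_n$, and by crossings $\tau_1,\dots,\tau_{n-1}$. The dots commute with each other and with the idempotents, and $x_ke(\nu)$ has degree $2d_{\nu_k}$. Of the remaining relations we only compute with the following:
\begin{equation}\label{eq:KLR}
\begin{gathered}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad \tau_k^2e(\nu)=Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
\tau_kx_ke(\nu)=(x_{k+1}\tau_k-\delta_{\nu_k,\nu_{k+1}})e(\nu).
\end{gathered}
\end{equation}

We use the following facts from \cite{KL1,KL2,R08}. The algebra $R_\alpha$ has an anti-involution fixing the generators. It is free of finite rank over $\kk[x_1,\dots,x_n]$, and the symmetric polynomials are central. Let $\cP_\alpha$ be its category of finitely generated graded projective modules, with morphisms of degree zero, and let $\cP=\bigoplus_\alpha\cP_\alpha$, with induction product $\circ$. The isomorphism $\ff\cong K_0(\cP)$ sends $v$ to the grading shift and $\theta_i^{(n)}$ to the class of an indecomposable projective $R_{n\alpha_i}$-module $P_i^{(n)}$. We write $P_i=P_i^{(1)}$. For an additive category, $K_0$ always means the split Grothendieck group.

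\subsection{The deformed cyclotomic quotients}\label{sec:KK}
Let $t$ be a variable of positive degree and let $\Lambda$ be dominant. For each $i$, choose a polynomial $a_i(u)\in\kk[t][u]$ which is monic of degree $\pair{h_i,\Lambda}$ in $u$, and homogeneous when $\deg u=2d_i$. Put $R^\Lambda_0=\kk[t]$ and
\[R^\Lambda_\alpha=(R_\alpha\otimes\kk[t])\big/\big\langle a_{\nu_1}(x_1)e(\nu):\nu\big\rangle\qquad(\alpha\ne0).\]
Let $\cV(\Lambda)$ be the direct sum over $\alpha$ of the categories of finitely generated graded projective $R^\Lambda_\alpha$-modules. Kang-Kashiwara work over a graded base ring, which we take to be $\kk[t]$.

\begin{theorem}[{\cite[Theorems 4.5 and 6.2]{KK}}]\label{thm:KK}
Induction and restriction along the addition of a last strand of color $i$ preserve $\cV(\Lambda)$. There is an isomorphism $K_0(\cV(\Lambda))\cong V(\Lambda)$ sending $[\kk[t]]$ to $v_\Lambda$, under which these functors, suitably shifted, induce $F_i$ and $E_i$.
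\end{theorem}

We record two standard consequences.
\begin{enumerate}
\item[(i)] The divided powers $E_i^{(n)}$ and $F_i^{(n)}$ are induced by $\kk[t]$-linear functors. Up to shift, these are the summands of the $n$-th powers cut out by a primitive nil-Hecke idempotent.
\item[(ii)] The map $\ff\to V(\Lambda)$ given by $[P]\mapsto[R^\Lambda_\alpha\otimes_{R_\alpha}P]$ is surjective. Indeed, it sends $\theta_{i_1}^{(n_1)}\cdots\theta_{i_r}^{(n_r)}$ to a power of $v$ times $F_{i_r}^{(n_r)}\cdots F_{i_1}^{(n_1)}v_\Lambda$. This is clear when all $n_k=1$, and follows in general because $V(\Lambda)$ is torsion-free.
\end{enumerate}

\section{The Laurent KLR category}

\subsection{The category and its monoidal product}
Let $z=x_1\cdots x_n\in R_\alpha$, with $z=1$ if $\alpha=0$. This element is central, is not a zero divisor, and is homogeneous of degree $2\sum_in_id_i$ when $\alpha=\sum_in_i\alpha_i$. Let $R^\times_\alpha=R_\alpha[z^{-1}]$, and let $\cP^\times_\alpha$ be the full subcategory of graded $R^\times_\alpha$-modules on the objects $P^\times=P[z^{-1}]$, $P\in\cP_\alpha$. Writing $\HOM$ for morphisms of all degrees, we have
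\begin{equation}\label{eq:hom}
\Hom(P^\times,P'^\times)=\big(\HOM(P,P')[z^{-1}]\big)_0 .
\end{equation}
On $P\circ P'$ the element $z$ acts as $z\circ z$. Hence the rule $(\phi/z^m)\circ(\phi'/z^m)=(\phi\circ\phi')/z^m$ makes $\cP^\times=\bigoplus_\alpha\cP^\times_\alpha$ into a monoidal category, and $P\mapsto P^\times$ into a monoidal functor. We obtain a surjection of $\cA$-algebras
\[\Phi\colon\ff\longrightarrow K_0(\cP^\times).\]
Let $J\subset\ff$ be the two-sided ideal generated by the elements $(v_i^{2n}-1)\theta_i^{(n)}$.

\begin{lemma}\label{lem:J}
We have $\Phi(J)=0$.
\end{lemma}
\begin{proof}
The element $z$ acts on $(P_i^{(n)})^\times$ as an automorphism of degree $2nd_i$.
\end{proof}

\subsection{One dot is enough}
The cyclotomic relation only mentions the first dot. The following lemma is what connects it to $R_\alpha^\times$.

\begin{lemma}\label{lem:onedot}
Let $R_\alpha\to A$ be a unital algebra homomorphism. If $x_1$ is invertible in $A$, then so is every $x_k$. In particular the homomorphism extends to $R^\times_\alpha$.
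\end{lemma}
\begin{proof}
Suppose $x=x_k$ is invertible in $A$, and write $y=x_{k+1}$ and $\tau=\tau_k$. Note that $x^{-1}$ commutes with $y$ and with the idempotents. We claim that each $e=e(\nu)$ lies in the right ideal $yA$.

First let $\nu_k\ne\nu_{k+1}$, and put $e'=e(s_k\nu)$. By \eqref{eq:KLR} we have $\tau xe'=y\tau e'$, so $\tau e'=y\tau x^{-1}e'\in yA$. Hence
\[Q_{\nu_k\nu_{k+1}}(x,y)\,e=\tau e'\tau\in yA .\]
By \eqref{eq:Q}, the left side is congruent modulo $yA$ to a nonzero scalar times $ex^m$, for some $m\geq0$. So $e\in yA$.

Next let $\nu_k=\nu_{k+1}$. Then $e$ commutes with $\tau$, and $\tau^2e=0$. Multiplying $\tau xe=(y\tau-1)e$ on the right by $x^{-1}\tau$ gives $x^{-1}\tau e=y\tau x^{-1}\tau e\in yA$. Multiplying this on the right by $x^2$, we find that $yA$ contains
\[x^{-1}(\tau x)xe=x^{-1}(y\tau-1)xe=yx^{-1}\tau xe-e .\]
So again $e\in yA$.

Summing over $\nu$ gives $yA=A$. By the anti-involution, the same argument applies to $A^{\mathrm{op}}$ and gives $Ay=A$. Thus $y$ is invertible, and we conclude by induction on $k$.
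\end{proof}

\subsection{The functor is a quotient}
Let $L_i\in K^b(\cP)$ be the cone of the dot on $P_i$, so that $L_i$ is the projective resolution of the simple $R_{\alpha_i}$-module. Let $\cN\subset K^b(\cP)$ be the smallest thick subcategory which contains all $L_i$ and is closed under grading shifts and under multiplication by $K^b(\cP)$ on both sides.

\begin{proposition}\label{prop:verdier}
The functor $C\mapsto C^\times$ induces an equivalence $K^b(\cP)/\cN\simeq K^b(\cP^\times)$.
\end{proposition}
\begin{proof}
Every bounded complex over $\cP^\times$ is isomorphic to some $C^\times$. Indeed, we may multiply the differentials by powers of $z$ and shift the terms accordingly; the new maps still compose to zero in $\cP$, as $z$ is not a zero divisor. Since localization is exact, \eqref{eq:hom} also holds in the homotopy categories. Hence $K^b(\cP^\times)$ is the localization of $K^b(\cP)$ at the morphisms $z_C$ given by the action of $z$ on the complexes $C$.

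The localization functor is exact and monoidal and kills each $L_i$, so it kills $\cN$. By the two universal properties, it remains to show that $\cone(z_C)\in\cN$ for every $C$. If $C=P_{\nu_1}\circ\dots\circ P_{\nu_n}$, then $z_C$ is a composite of $n$ dots, whose cones are shifts of the complexes $P_{\nu_1}\circ\dots\circ L_{\nu_k}\circ\dots\circ P_{\nu_n}$. So $\cone(z_C)\in\cN$ by the octahedral axiom. Every object of $\cP$ is a summand of a sum of shifts of such modules, and the case of a general complex follows by filtering it by its terms.
\end{proof}

\section{The target of Frobenius}\label{sec:target}
In this section and the next we fix a root of unity $\zeta\in\CC$.

\subsection{The dual datum}
We recall the definitions of \cite[2.2.4, 2.2.5]{Lu}. Let $\ell$ be the order of $\zeta^2$, let $\zeta_i=\zeta^{d_i}$, and let $\ell_i$ be the order of $\zeta_i^2$. Thus
\[\ell_i\mid n\iff\zeta^{2nd_i}=1\iff\ell\mid nd_i .\]
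Put
\[\alpha_i^*=\ell_i\alpha_i,\qquad h_i^*=h_i/\ell_i,\qquad d_i^*=d_i\ell_i^2,\qquad a^*_{ij}=\pair{h_i^*,\alpha_j^*}=a_{ij}\ell_j/\ell_i .\]
The $a_{ij}^*$ are integers, because $\zeta_i^{2a_{ij}\ell_j}=\zeta_j^{2a_{ji}\ell_j}=1$. They form a Cartan matrix with symmetrizers $d_i^*$. If every $d_i$ divides $\ell$, then $a^*_{ij}=a_{ji}$, which is the Langlands dual case.

Let $X^*=\{\mu\in X:\pair{h_i^*,\mu}\in\Z\text{ for all }i\}$, and let $Q^*=\bigoplus_i\Z\alpha_i^*\subset X^*$. Let $\fg^*\supset\fn^*$, $\ff^*$, $\Ud^*$ and $B^*(\infty)$ be the objects attached to this datum. We write $\vartheta_i^{(n)}$ for the generators of $\ff^*$, and
\[p_\zeta(\alpha)=\dim U(\fn^*)_\alpha=\dim(\ff_\zeta^*)_\alpha=|B^*(\infty)_\alpha| .\]
This number is zero unless $\alpha\in Q^*$.

At $v=\zeta$ the quantum parameters of the dual datum become signs:
\[\eta_i=\zeta^{d_i^*}=\pm1,\qquad \eta_{ij}=\eta_i^{a_{ij}^*}=\eta_{ji},\qquad [m]_{\eta_i}=\eta_i^{m-1}m .\]
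We will use the two identities
\begin{equation}\label{eq:lucas}
\qbin{\ell_ia}{\ell_ib}_{\zeta_i}=\qbin{a}{b}_{\eta_i}\quad(a\in\Z,\ b\in\N),\qquad\qquad(-1)^{\ell_i}\zeta_i^{\ell_i(1-\ell_i)}=-1 .
\end{equation}
The first is \cite[34.1.2]{Lu}. The second holds because $\zeta_i^{\ell_i(\ell_i-1)}$ is the product of all the $\ell_i$-th roots of unity.

\subsection{Removing the signs}
Fix $\lambda\in X^*$. Let $M$ be a complex vector space graded by $\lambda+Q^*$, with operators $e_i,f_i$ of degrees $\alpha_i^*,-\alpha_i^*$. Consider the relations
\begin{gather}
\sum_{r+s=1-a_{ij}^*}\frac{(-1)^r}{[r]_{\eta_i}!\,[s]_{\eta_i}!}\,y_i^{\,r}\,y_j\,y_i^{\,s}=0\qquad(i\neq j),\label{eq:S}\\
e_if_j-f_je_i=\delta_{ij}\,[\pair{h_i^*,\mu}]_{\eta_i}\qquad\text{on }M_\mu,\label{eq:C}
\end{gather}
where $y$ may stand for either $e$ or $f$. By the \emph{classical} relations we mean the same ones with every $\eta_i$ replaced by $1$. By the Gabber-Kac theorem \cite[Theorem 9.11]{Kac}, the classical relations define $\fn^*$ and, together with the weight grading, $\fg^*$.

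The next lemma is a variant of the untwisting in \cite[33.2]{Lu}. Choose a total order on $I$. On $M_\mu$, where $\mu=\lambda-\sum_jn_j\alpha_j^*$, define
\[e_i'=\eta_i^{\pair{h_i^*,\lambda}-1}\Big(\prod_{j>i}\eta_{ij}^{n_j}\Big)e_i,\qquad f_i'=\Big(\prod_{j<i}\eta_{ij}^{n_j}\Big)f_i .\]

\begin{lemma}\label{lem:signs}
Each of the relations \eqref{eq:S} and \eqref{eq:C} holds for the $e_i,f_i$ if and only if its classical version holds for the $e_i',f_i'$.
\end{lemma}
\begin{proof}
Let $r+s=1-a^*_{ij}$. Since $[r]_{\eta_i}!=\eta_i^{r(r-1)/2}r!$ and $rs\equiv ra_{ij}^*$ modulo $2$, we have
\[[r]_{\eta_i}!\,[s]_{\eta_i}!=\pm\eta_{ij}^r\,r!\,s! .\]
On the other hand, on a fixed $M_\mu$ the operator $(y_i')^ry_j'(y_i')^s$ equals $\pm\eta_{ij}^r\,y_i^ry_jy_i^s$ or $\pm\eta_{ij}^s\,y_i^ry_jy_i^s$, according to the order of $i$ and $j$, and $\eta_{ij}^s=\pm\eta_{ij}^r$. All the signs written $\pm$ here are independent of $r$. This proves the claim for \eqref{eq:S}.

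For $i\ne j$, applying $f_j$ changes the sign in $e_i'$ by $\eta_{ij}$ if $j>i$, and not at all otherwise. Applying $e_i$ changes the sign in $f_j'$ in exactly the same way. Hence $[e_i',f_j']=\pm[e_i,f_j]$ on $M_\mu$.

Finally, the signs in $e_i'$ and $f_i'$ do not involve $n_i$, and their product on $M_\mu$ is $\eta_i^{m-1}$, where $m=\pair{h_i^*,\mu}$. Hence $[e_i',f_i']=\eta_i^{m-1}[e_i,f_i]$ on $M_\mu$, and $\eta_i^{m-1}[m]_{\eta_i}=m$.
\end{proof}

\begin{lemma}\label{lem:presentation}
The algebra $\ff^*_\zeta$ is presented by the generators $y_i=\vartheta_i$ and the relations \eqref{eq:S}.
\end{lemma}
\begin{proof}
Let $S$ be the algebra with this presentation. The relations \eqref{eq:S} are the quantum Serre relations of $\ff^*$ at $v=\zeta$, and the numbers $[m]_{\eta_i}$ are nonzero for $m>0$. So $S$ surjects onto $\ff^*_\zeta$. Let $f_i$ be left multiplication by $y_i$ on $S$, where we give $y_i$ the degree $-\alpha_i^*$. By Lemma \ref{lem:signs}, the $f_i'$ make $S$ into a $U(\fn^*)$-module generated by $1$. Hence each weight space of $S$ has dimension at most the corresponding $p_\zeta(\alpha)=\dim(\ff_\zeta^*)_\alpha$.
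\end{proof}

\subsection{The upper bound}
Note that $(\ff/J)_\zeta$ is the quotient of $\ff_\zeta$ by the ideal generated by the $\theta_i^{(n)}$ with $\ell_i\nmid n$. The use of \eqref{eq:higherserre} below follows Lusztig's treatment of the section of Frobenius in \cite[Chapter 35]{Lu}; working modulo $J$ makes it much shorter.

\begin{lemma}\label{lem:upper}
There is a surjective algebra homomorphism $\ff_\zeta^*\to(\ff/J)_\zeta$ with $\vartheta_i^{(m)}\mapsto\theta_i^{(\ell_im)}$.
\end{lemma}
\begin{proof}
Put $y_i=\theta_i^{(\ell_i)}$. By the first identity in \eqref{eq:lucas} we have $\theta_i^{(\ell_im)}=y_i^m/[m]_{\eta_i}!$, so the $y_i$ generate $(\ff/J)_\zeta$.

Now take $n=\ell_j$ and $m=\ell_i(1-a_{ij}^*)=\ell_i-\ell_ja_{ij}$ in \eqref{eq:higherserre}. The coefficient of the $r$-th term becomes $(-1)^r\zeta_i^{r(1-\ell_i)}$. In $(\ff/J)_\zeta$ only the terms with $r=\ell_ir'$ survive, and by the second identity in \eqref{eq:lucas} their coefficients are $(-1)^{r'}$. So the $y_i$ satisfy \eqref{eq:S}, and Lemma \ref{lem:presentation} applies.
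\end{proof}

\section{Modules over the Laurent KLR category}\label{sec:modules}
Let $\Lambda\in X^*$ be dominant, and put $N_i=\pair{h_i,\Lambda}$, so that $\ell\mid N_id_i$. In Section \ref{sec:KK} take
\[\deg t=2\ell,\qquad a_i(u)=\begin{cases}u^{N_i}-t^{N_id_i/\ell}&\text{if }N_i>0,\\1&\text{if }N_i=0.\end{cases}\]
Let $\cV^\times(\Lambda)$ be the category of the graded modules $P[t^{-1}]$, for $P\in\cV(\Lambda)$, over the algebras $R^\Lambda_\alpha[t^{-1}]$. Put
\[M(\Lambda)=K_0(\cV^\times(\Lambda))_\zeta .\]
By consequence (i) of Theorem \ref{thm:KK}, the functors inducing $E_i^{(n)}$ and $F_i^{(n)}$ extend to $\cV^\times(\Lambda)$. Hence $M(\Lambda)$ is a quotient of $V(\Lambda)_\zeta$ as a $\Ud_\zeta$-module.

\begin{lemma}\label{lem:surjects}
There is a surjection $K_0(\cP^\times_\alpha)_\zeta\to M(\Lambda)_{\Lambda-\alpha}$.
\end{lemma}
\begin{proof}
For $\alpha\neq0$ the dot $x_1$ is invertible in $R^\Lambda_\alpha[t^{-1}]$, since on each nonzero $e(\nu)$ a positive power of it equals a power of $t$. So for every $\alpha$, Lemma \ref{lem:onedot} gives a graded homomorphism $R^\times_\alpha\to R^\Lambda_\alpha[t^{-1}]$. Extension of scalars along it sends $P^\times$ to $(R^\Lambda_\alpha\otimes_{R_\alpha}P)[t^{-1}]$. The induced map on Grothendieck groups is surjective by consequence (ii) of Theorem \ref{thm:KK}.
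\end{proof}

\begin{theorem}\label{thm:modules}
The module $M(\Lambda)$ is the simple quotient of $V(\Lambda)_\zeta$. The elements $E_i^{(n)},F_i^{(n)}$ with $\ell_i\nmid n$ act on it by zero. The operators $e_i=E_i^{(\ell_i)}$ and $f_i=F_i^{(\ell_i)}$ satisfy \eqref{eq:S} and \eqref{eq:C}, and the $e_i',f_i'$ make $M(\Lambda)$ into the irreducible $\fg^*$-module of highest weight $\Lambda$.

In particular, if $\alpha=\sum_in_i\alpha_i^*$ and $0\le n_i\le\pair{h_i^*,\Lambda}$ for all $i$, then $\dim M(\Lambda)_{\Lambda-\alpha}=p_\zeta(\alpha)$.
\end{theorem}
\begin{proof}
Write $M=M(\Lambda)$. First, $M\neq0$. The objects of $\cV^\times(\Lambda)$ of weight $\Lambda$ are the graded free $\kk[t^{\pm1}]$-modules of finite rank. These are classified by the degrees of their generators modulo $2\ell$, so their Grothendieck group is $\cA/(v^{2\ell}-1)$. As $\zeta^{2\ell}=1$, we get $M_\Lambda=\CC$.

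By Lemmas \ref{lem:J}, \ref{lem:upper} and \ref{lem:surjects}, the space $M_{\Lambda-\alpha}$ is a quotient of $(\ff^*_\zeta)_\alpha$. So all weights of $M$ lie in $\Lambda+Q^*$. If $\ell_i\nmid n$ then $n\alpha_i\notin Q^*$, and therefore $E_i^{(n)}$ and $F_i^{(n)}$ act by zero.

It follows that the two actions of $\ff_\zeta$ on $M$, through the $E$'s and through the $F$'s, factor through $(\ff/J)_\zeta$. By Lemma \ref{lem:upper}, the $e_i$ and the $f_i$ satisfy \eqref{eq:S}, and $M$ is generated from $v_\Lambda$ by the $f_i$. In \eqref{eq:EF} with $n=\ell_i$ only the terms $r=0$ and $r=\ell_i$ survive, so \eqref{eq:lucas} gives \eqref{eq:C}.

By Lemma \ref{lem:signs}, $M$ is therefore a nonzero highest weight $\fg^*$-module with highest weight $\Lambda$. The vector $f_i^{\pair{h_i^*,\Lambda}+1}v_\Lambda$ is a multiple of $F_i^{(N_i+\ell_i)}v_\Lambda=0$. By \cite[Corollary 10.4]{Kac}, the irreducible module is the quotient of the Verma module by the submodule these vectors generate. So $M$ is irreducible over $\fg^*$, and the dimension formula follows from the same presentation. Any $\Ud_\zeta$-submodule of $M$ is graded and stable under the $e_i',f_i'$, so $M$ is simple over $\Ud_\zeta$ as well.
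\end{proof}

\section{The Grothendieck ring}

\subsection{One root of unity at a time}
\begin{theorem}\label{thm:frobenius}
For every root of unity $\zeta$, the surjections
\[\ff^*_\zeta\longrightarrow(\ff/J)_\zeta\longrightarrow K_0(\cP^\times)_\zeta\]
of Lemmas \ref{lem:upper} and \ref{lem:J} are isomorphisms. Under them, $\Phi$ specializes to the map $\Fr_\zeta$ of \eqref{eq:Fr}.
\end{theorem}
\begin{proof}
In weight $\alpha$ the source has dimension $p_\zeta(\alpha)$. Taking $\Lambda$ sufficiently dominant in Lemma \ref{lem:surjects} and Theorem \ref{thm:modules} shows that the target has dimension at least $p_\zeta(\alpha)$. So both maps are bijective. At $v=\zeta$, the class $\Phi(\theta_i^{(n)})$ is zero if $\ell_i\nmid n$, and is the image of $\vartheta_i^{(n/\ell_i)}$ otherwise.
\end{proof}

\begin{remark}
The quotient of $K_0(\cP^\times)\otimes_\cA\Z[\zeta]$ by its torsion is its image in $\ff^*_\zeta$. This image is the $\Z[\zeta]$-subalgebra generated by the $\vartheta_i^{(m)}$. So we also recover the integral form $\ff^*\otimes_\cA\Z[\zeta]$.
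\end{remark}

\subsection{All roots of unity at once}
Fix a sequence $i_1,i_2,\dots$ in which each color occurs infinitely often. The \emph{string} of $b\in B(\infty)$ is the sequence $\str(b)=(n_1,n_2,\dots)$ defined by
\[n_1=\varepsilon_{i_1}(b),\qquad n_2=\varepsilon_{i_2}(\tilde e_{i_1}^{\,n_1}b),\qquad\dots\]
It is eventually zero, and $b=\tilde f_{i_1}^{\,n_1}\tilde f_{i_2}^{\,n_2}\cdots1$. Put
\[\theta_b=\theta_{i_1}^{(n_1)}\theta_{i_2}^{(n_2)}\cdots,\qquad g(b)=\gcd(n_1d_{i_1},\,n_2d_{i_2},\dots),\]
so that $g(b)>0$ unless $b=1$.

\begin{theorem}\label{thm:K0}
We have $\ker\Phi=J$, and the classes $\Phi(\theta_b)$ give an isomorphism of $\cA$-modules
\[\bigoplus_{b\in B(\infty)}\cA/(v^{2g(b)}-1)\;\cong\;K_0(\cP^\times).\]
For $\alpha\ne0$, the maps $\Fr_\zeta$ induce an isomorphism $K_0(\cP_\alpha^\times)\otimes_\Z\CC\cong\bigoplus_\zeta(\ff_\zeta^*)_\alpha$, where $\zeta$ runs over all roots of unity.
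\end{theorem}

We need two facts about crystals. Both are known: see \cite{Li} for the first, and Kashiwara's similarity of crystals \cite{Ka96} for the second. We include the short proofs, in order to have them in the generality we need.

\begin{lemma}\label{lem:monomials}
The $\theta_b$ form an $\cA$-basis of $\ff$.
\end{lemma}
\begin{proof}
Let $G(b)$ be the canonical basis, and let $\ff^{i,n}=\sum_{m\ge n}\theta_i^{(m)}\ff$. By \cite{Ka91} and \cite[14.3.2]{Lu}, the module $\ff^{i,n}$ is spanned by the $G(c)$ with $\varepsilon_i(c)\ge n$, and
\[\theta_i^{(n)}G(c)\equiv G(\tilde f_i^{\,n}c)\pmod{\ff^{i,n+1}}\qquad\text{if }\varepsilon_i(c)=0 .\]
If instead $\varepsilon_i(c)>0$, then $\theta_i^{(n)}G(c)\in\theta_i^{(n)}\ff^{i,1}\subset\ff^{i,n+1}$.

We claim that $\theta_b-G(b)$ is an $\cA$-combination of elements $G(c)$ with $\str(c)>\str(b)$ lexicographically. We induct on the position of the last nonzero $n_k$, for all sequences at once. Write $i=i_1$, $n=n_1$ and $b'=\tilde e_i^{\,n}b$, and let $\str'$ denote strings for the sequence $i_2,i_3,\dots$. By induction,
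\[\theta_b\in\theta_i^{(n)}\Big(G(b')+\sum_{\str'(c)>\str'(b')}\cA\,G(c)\Big).\]
The basis elements in $\ff^{i,n+1}$ have strings whose first entry exceeds $n$. If $\varepsilon_i(c)=0$, then $\str(\tilde f_i^{\,n}c)=(n,\str'(c))$. The claim follows, and it implies the lemma because $b$ is determined by its string.
\end{proof}

\begin{lemma}\label{lem:similarity}
The number of $b\in B(\infty)_\alpha$ with $\zeta^{2g(b)}=1$ is at most $p_\zeta(\alpha)$.
\end{lemma}
\begin{proof}
The condition says that $\ell_{i_k}\mid n_k$ for all $k$. So it suffices to construct a weight-preserving map $D\colon B^*(\infty)\to B(\infty)$ with $D(1)=1$ and $D\tilde f_i=\tilde f_i^{\,\ell_i}D$, since every such $b$ then lies in its image. This is clear if $|I|=1$.

Otherwise, choose a sequence $j_1,j_2,\dots$ with $j_k\ne j_{k+1}$ in which each color occurs infinitely often. For a finitely supported integer sequence $c$, put
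\[\sigma_k(c)=c_k+\sum_{m>k}a_{j_kj_m}c_m .\]
Let $\tilde f_i$ add $1$ to $c_k$, where $k$ is the smallest index maximizing $\sigma_k(c)$ among those with $j_k=i$. By the Kashiwara embedding, in the form given in \cite[\S2]{NZ}, the crystal $B(\infty)$ is the set of sequences reached from $0$ by these operators. The crystal $B^*(\infty)$ has the same description, with functions $\sigma_k^*$ built from the $a^*_{ij}$.

Define $D(c)=(\ell_{j_k}c_k)_k$, so that $\sigma_k(Dc)=\ell_{j_k}\sigma_k^*(c)$. Suppose $\tilde f_i$ acts on $c\in B^*(\infty)$ at the index $k$, and let $m\neq k$ be another index with $j_m=i$. Then
\[\sigma_m(Dc)\le\sigma_k(Dc)-\ell_i\quad\text{if }m<k,\qquad\sigma_m(Dc)\le\sigma_k(Dc)\quad\text{if }m>k .\]
Adding $r$ to the $k$-th entry of $Dc$ raises $\sigma_k$ by $r$, raises $\sigma_m$ by $2r$ if $m<k$, and fixes $\sigma_m$ if $m>k$. So $k$ remains the smallest maximizing index for $0\le r<\ell_i$. Hence $\tilde f_i^{\,\ell_i}Dc=D\tilde f_ic$, which also shows that $D$ lands in $B(\infty)$.
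\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K0}]
In weight $0$ all the modules in question are $\cA$, so let $\alpha\ne0$. For each $k$ we have $(v^{2n_kd_{i_k}}-1)\theta_b\in J$. These coefficients generate the ideal $(v^{2g(b)}-1)$ of $\cA$. By Lemmas \ref{lem:monomials} and \ref{lem:J} we therefore have surjections
\[N=\bigoplus_{b\in B(\infty)_\alpha}\cA/(v^{2g(b)}-1)\longrightarrow(\ff/J)_\alpha\longrightarrow K_0(\cP^\times_\alpha).\]

The space $N\otimes_\Z\CC$ is finite-dimensional, and $v$ acts on it diagonalizably with roots of unity as eigenvalues. Its $\zeta$-eigenspace has dimension at most $p_\zeta(\alpha)$, by Lemma \ref{lem:similarity}. Hence $v$ is also diagonalizable on the quotient $K_0(\cP_\alpha^\times)\otimes_\Z\CC$, which gives
\[K_0(\cP_\alpha^\times)\otimes_\Z\CC\cong\bigoplus_\zeta K_0(\cP_\alpha^\times)_\zeta\cong\bigoplus_\zeta(\ff^*_\zeta)_\alpha\]
by Theorem \ref{thm:frobenius}. The summand indexed by $\zeta$ has dimension exactly $p_\zeta(\alpha)$. So the composite of our two surjections becomes bijective after tensoring with $\CC$. As $N$ is a free abelian group, the composite is injective, and both surjections are isomorphisms.
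\end{proof}

We did not complete $\cP^\times$ under direct summands. In finite type this makes no difference to $K_0$.

\begin{proposition}\label{prop:karoubi}
The map from $K_0(\cP^\times_\alpha)$ to the Grothendieck group of all finitely generated graded projective $R_\alpha^\times$-modules is injective. In finite type it is bijective.
\end{proposition}
\begin{proof}
Suppose $P^\times\oplus T\cong P'^\times\oplus T$, with $T$ finitely generated graded projective. After adding a complement we may take $T$ to be free, and then $T\in\cP_\alpha^\times$. This proves injectivity.

In finite type the Noetherian algebra $R_\alpha$ has finite graded global dimension \cite[Theorem 4.7]{McN}. Given $T$, choose a finitely generated graded $R_\alpha$-submodule $T_0$ with $T_0[z^{-1}]=T$. A finite resolution of $T_0$ by objects of $\cP_\alpha$ localizes to a finite resolution of $T$ by objects of $\cP^\times_\alpha$. This resolution splits because $T$ is projective, so $[T]$ is in the image.
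\end{proof}

\subsection{A small 2-color example}
Take type $B_2$, with $d_1=2$, $d_2=1$, $a_{12}=-1$ and $a_{21}=-2$. For $\alpha=2\alpha_1+2\alpha_2$ and the sequence $1,2,1,2,\dots$, the elements $\theta_b$ are
\[\theta_1^{(2)}\theta_2^{(2)},\qquad\theta_1\theta_2^{(2)}\theta_1,\qquad\theta_2^{(2)}\theta_1^{(2)},\qquad\theta_1\theta_2\theta_1\theta_2,\]
with $g(b)=2,2,2,1$. Hence
\[K_0(\cP_\alpha^\times)\cong\big(\cA/(v^4-1)\big)^{\oplus3}\oplus\cA/(v^2-1).\]
At $v=\pm1$ we see the $4$-dimensional space $U(\fn)_\alpha$. At $v=\pm\sqrt{-1}$ we have $\ell_1=1$ and $\ell_2=2$, and we see the $3$-dimensional space of weight $2\alpha_1^*+\alpha_2^*$ for the Langlands dual algebra.

\section{The whole quantum group}
In this section we assume that the $d_i$ are invertible in $\kk$. Let $\cU$ be the graded, idempotent complete Kac-Moody $2$-category of \cite{KL3,R08} attached to the $Q_{ij}$; the two definitions agree by \cite{Br}. We use two facts about it.
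\begin{enumerate}
\item[(a)] We have $K_0(\cU)\cong\Ud$ \cite[Theorem A]{We}. The divided powers correspond to the summands of $\mathcal E_i^n$ and $\mathcal F_i^n$ cut out by primitive nil-Hecke idempotents.
\item[(b)] The functors of Theorem \ref{thm:KK} extend to a $\kk[t]$-linear action of $\cU$ on $\cV(\Lambda)$, in which the dot on $\mathcal F_i$ acts by the dot on the added strand \cite{KK,R12}.
\end{enumerate}
Let $\cU^\times$ be the $2$-category with the same objects and $1$-morphisms as $\cU$, obtained by adjoining inverses to the dots on all the $\mathcal F_i1_\mu$. The dots on the $\mathcal E_i1_\mu$ are their mates under adjunction, so they become invertible too.

\begin{theorem}\label{thm:2cat}
For every root of unity $\zeta$ there is a surjective algebra homomorphism
\[\pi\colon\Ud^*_\zeta\longrightarrow K_0(\cU^\times)_\zeta,\]
and the action of $\Ud^*_\zeta$ on each $M(\Lambda)$ factors through $\pi$. In finite type $\pi$ is an isomorphism. The $2$-functor $\cU\to\cU^\times$ then induces the Frobenius map $\Ud_\zeta\to\Ud_\zeta^*$, which kills $1_\mu$ for $\mu\notin X^*$ and is given on $E_i^{(n)}1_\mu$ and $F_i^{(n)}1_\mu$, for $\mu\in X^*$, by the rule \eqref{eq:Fr}.
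\end{theorem}
\begin{proof}
Let $\dot S$ be the algebra generated by orthogonal idempotents $1_\mu$, for $\mu\in X^*$, and by elements $e_i1_\mu$, $f_i1_\mu$ of weights $\pm\alpha_i^*$, subject to \eqref{eq:S} and \eqref{eq:C}. It surjects onto $\Ud_\zeta^*$. By \eqref{eq:C} and Lemma \ref{lem:presentation}, it is spanned by the products $y^-y'^+1_\mu$, where $y$ and $y'$ run over a basis of $\ff^*_\zeta$ and are written in the $f_i$ and the $e_i$ respectively. These products map to a basis of $\Ud^*_\zeta$ \cite[23.2]{Lu}. So $\dot S=\Ud_\zeta^*$.

The map $\Ud\to K_0(\cU^\times)$ is surjective. The product of the dots commutes with the nil-Hecke idempotents, so, as in Lemma \ref{lem:J}, the elements $E_i^{(n)}1_\mu$ and $F_i^{(n)}1_\mu$ vanish in $K_0(\cU^\times)_\zeta$ when $\ell_i\nmid n$. If $\mu\notin X^*$, choose $i$ with $\ell_i\nmid\pair{h_i,\mu}$. Then $\ell_i>1$ and $[\pair{h_i,\mu}]_{\zeta_i}\ne0$, so the relation
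\[[\pair{h_i,\mu}]_{\zeta_i}1_\mu=(E_iF_i-F_iE_i)1_\mu\]
shows that $1_\mu$ vanishes there too. Hence $K_0(\cU^\times)_\zeta$ is generated by the elements $1_\mu$, $E_i^{(\ell_i)}1_\mu$ and $F_i^{(\ell_i)}1_\mu$ with $\mu\in X^*$. These satisfy \eqref{eq:S} by Lemma \ref{lem:upper}, and \eqref{eq:C} by \eqref{eq:EF} and \eqref{eq:lucas}. This defines $\pi$, and it proves the last statement once $\pi$ is known to be injective.

By (b), $\cU$ acts on $\cV^\times(\Lambda)$. All dots are invertible in $R^\Lambda_\alpha[t^{-1}]$ by Lemma \ref{lem:onedot}, so this action factors through $\cU^\times$. Hence $\ker\pi$ annihilates every $M(\Lambda)$.

Now assume finite type. Choose a base point in each coset of $Q^*$ in $X^*$. Lemma \ref{lem:signs} then identifies $\dot S$ with the classical modified enveloping algebra of $\fg^*$ with weights in $X^*$. By Theorem \ref{thm:modules}, the $M(\Lambda)$ are its finite-dimensional irreducible modules. A nonzero element $u=u1_\mu$ of this algebra acts nontrivially on the tensor product of the irreducible modules of lowest weight $-\Lambda'$ and of highest weight $\mu+\Lambda'$, for sufficiently dominant $\Lambda'\in X^*$; this is the classical case of \cite[23.3]{Lu}. That tensor product is a direct sum of modules $M(\Lambda)$. Hence $\ker\pi=0$.
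\end{proof}

\end{document}
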